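# The exact Hausdorff measure of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let β be the growth exponent of loop-erased random walk (LERW) on ℤ³. We prove that the exact Hausdorff gauge of its scaling limit is $r^\beta(\log\log 1/r)^{1-\beta/3}$, and that the resulting measure is a deterministic multiple of the natural parametrization. We also determine the exponent of the upper tail of the length of LERW.

## 1. Results

Let $S$ be simple random walk on $\mathbb Z^3$ started at $0$, and let $T$ be its exit time from $D_n=\{v:|v|<n\}$. Let $\gamma^n=\mathrm{LE}(S[0,T])$ be the loop erasure, and let $\beta\in(1,5/3]$ be the growth exponent. Along powers of 2, the curves $\eta_n(t)=n^{-1}\gamma^n(n^\beta t)$ converge in law to a curve $\eta:[0,t_\eta]\to\overline{\mathbb D}$, where $\mathbb D$ is the open unit ball. Write $\mathcal K$ for the trace of $\eta$ and $\mu$ for the image of Lebesgue measure under $\eta$.

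**Previous results.** Kozma [K] constructed $\mathcal K$. Sapozhnikov and Shiraishi [SS] proved that it is a simple curve, and Shiraishi [S2] proved that it has Hausdorff dimension $\beta$. Li and Shiraishi constructed $\eta$ [LS2] and found its Hölder exponent [LS]. Hernández-Torres, Li and Shiraishi [HLS] identified $\mu$ with a multiple of Minkowski content.

These results do not decide whether the $\beta$-dimensional Hausdorff measure of $\mathcal K$ is positive, or which gauge gives a positive and finite measure. For Brownian motion in $\mathbb R^3$, this problem was solved by Ciesielski and Taylor [CT]. For planar SLE, Rezaei [R] showed that the pure power gauge gives measure zero.

The best bound I know on $P(|\gamma^n|\ge\lambda n^\beta)$ is $Ce^{-c\lambda}$. It is due to Shiraishi [S1], combined with [LS1], and follows the planar work of Barlow and Masson [BM].

This account is from memory. To my knowledge, both theorems below are new. Put
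$$\alpha=\frac3{3-\beta}>\frac32,\qquad \varphi(r)=r^\beta\Big(\log\log\frac1r\Big)^{1-\beta/3}\quad(r\text{ small}),$$
and let $\mathcal H^\varphi$ be Hausdorff measure with gauge $\varphi$.

**Theorem 1.** There is a deterministic $c_*\in(0,\infty)$ such that, almost surely,
$$\mathcal H^\varphi(\eta[0,t])=c_*t\qquad\text{for all }t\in[0,t_\eta].$$
In particular, $0<\mathcal H^\varphi(\mathcal K)<\infty$, and the $\beta$-dimensional Hausdorff measure of $\mathcal K$ is zero.

**Theorem 2.** There are $c,C\in(0,\infty)$ such that
$$e^{-C\lambda^\alpha}\le P(|\gamma^n|\ge\lambda n^\beta)\le Ce^{-c\lambda^\alpha}.$$
The upper bound holds for all $n,\lambda\ge1$. The lower bound holds for $1\le\lambda\le cn^{3-\beta}$.

**Method and credit.** The key idea of [LS] is to force the walk through a tube, control its loop erasure with cut points, and repeat the attempt in many annuli. There the tube is straight, which makes the LERW unusually short. We fold the tube to fill a cube, which makes it unusually long. We also run the iteration around a point in the middle of the curve, where the earlier part of the curve is an obstacle.

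For the matching bounds, we combine the net argument of [LS] with negative association of spanning trees [FM]. The net argument goes back to Schramm [Sc] and was used in three dimensions in [ACHS]. Winding tubes appear in [BCK, SW]. The covering scheme in Section 7 is Taylor's [T].

## 2. Notation and quoted results

We write $\|\cdot\|$ for the sup norm and $v^1$ for the first coordinate of $v$. Put $\Lambda(x,r)=\{v\in\mathbb Z^3:\|v-x\|\le r\}$ and $\Lambda(r)=\Lambda(0,r)$. Lattice distances are in the sup norm, and $B(x,r)$ is an open Euclidean ball. *Dyadic* means a power of 2. We use standard random walk estimates freely: Green's function bounds, Harnack's inequality and the invariance principle [LL].

A time $k$ is a *cut time* of a path $\omega[0,t]$ if $\omega[0,k]\cap\omega[k+1,t]=\emptyset$. Three properties of loop erasure follow from its definition:

- $\mathrm{LE}(\omega\oplus\omega')=\mathrm{LE}(\mathrm{LE}(\omega)\oplus\omega')$.
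- An initial segment of $\mathrm{LE}(\omega)$ that $\omega'$ avoids is an initial segment of $\mathrm{LE}(\omega\oplus\omega')$.
- At a cut time $k$, $\mathrm{LE}(\omega)=\mathrm{LE}(\omega[0,k])\oplus\mathrm{LE}(\omega[k,t])$.

Let $\gamma^\infty=\mathrm{LE}(S[0,\infty))$. We quote the following results.

**(F1) Convergence** ([LS2]; see [LS, §2.5.5]). Along dyadic $n$, $\eta_n\to\eta$ in law for the metric
$$|t_\xi-t_{\xi'}|+\max_{0\le s\le1}|\xi(st_\xi)-\xi'(st_{\xi'})|,$$
and $0<t_\eta<\infty$ a.s. When taking limits we use a coupling with almost sure convergence. In it, $n^{-1}\gamma^n\to\mathcal K$ in the Hausdorff metric and $n^{-\beta}\sum_{v\in\gamma^n}\delta_{v/n}\to\mu$ weakly.

**(F2) Topology** [SS]. Almost surely, $\mathcal K\cap\partial\mathbb D$ is one point, and $\eta(s)=\eta(t)$ only if $\eta$ is constant on $[s,t]$. The second assertion is the limiting form of the absence of quasi-loops [LS, Proposition 2.5].

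**(F3) Hitting estimates.** For $v\neq0$, $P(v\in\gamma^\infty)\le C|v|^{\beta-3}$ [LS1]. For compact $F\subset\mathbb D\setminus\{0\}$, $x\in F$ and $r>0$,
$$P(\mathcal K\cap\overline B(x,r)\ne\emptyset)\le C_Fr^{3-\beta}.$$
See [S2] with [LS1], or the sharper asymptotics in [HLS].

**(F4) Hittability** [SS, §3]. Let $1\le s\le R$. With probability at least $1-C(s/R)^8$, the path $\gamma^\infty$ has the following property: from every point of $\Lambda(s)$, an independent walk hits $\gamma^\infty$ before leaving $\Lambda(R)$ with probability at least $1/2$.

To obtain this form, assume $\theta=8s/R$ is small. Apply [LS, Proposition 2.3] with parameters $(8,8,9)$ and dyadic $n$ such that $R/4\le\theta^8n<R/2$. Except with probability $C\theta^8$, $S$ does not return to $\Lambda(R)$ after leaving $D_{n/4}$. Finally, $\gamma^n$ and $\gamma^\infty$, stopped on leaving $D_{n/4}$, have comparable laws [M, Corollary 4.5].

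**(F5) Cut points** ([LS, Definition 4.5 and the estimate following it], based on [La]). Let $t(a)$ be the hitting time of $\{v^1=a\}$. For all large dyadic $q$, the following holds with probability at least $c$. The path $S[0,t(2q)]$ lies in $B(0,4q)$ and has a cut time $k\le t(q)$ such that $S[k,t(2q)]\subset\{v^1>0\}$.

**(F6) Spanning trees** [FM, BLPS, LP]. Let $\mathcal U$ be the uniform spanning tree (UST) of $\mathbb Z^3$. Each vertex $v$ has a unique ray $\gamma_v$ to infinity, distributed as $v+\gamma^\infty$. Given finitely many rays, another ray, up to the point where it joins them, is the loop erasure of an independent walk stopped on hitting them. The branch from $0$ to the boundary in the wired UST of $D_n$ has the law of $\gamma^n$.

Both $\mathcal U$ and the UST of a finite graph are *negatively associated*: $E\prod f_i\le\prod Ef_i$ for nonnegative increasing functions of disjoint finite sets of edges.

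Identifying vertices stochastically decreases a UST. Given its edges outside a box, a UST restricted to the box is the UST of the box with some boundary vertices identified. This conditional law therefore lies between the wired and free USTs of the box. The same bounds hold for the restriction of $\mathcal U$. Likewise, $\mathcal U$ dominates the wired UST of $D_n$, so **we can couple $\gamma^n$ to be a path in $\mathcal U$**.

## 3. Upper tails

For an edge set $G$, let $\mathcal T_r(G)$ be the set of vertices $v$ from which two simple paths in $G$, disjoint except at $v$, reach distance $r$. Membership is increasing in $G$ and depends only on the edges in $\Lambda(v,r)$.

Orient $\mathcal U$ towards infinity. A simple path whose first step goes to a child keeps descending. Hence
$$v\in\mathcal T_r(\mathcal U)\iff v\in\gamma_a\text{ for some }a\text{ with }\|a-v\|=r.\tag{1}$$

For a lattice cube $Q=z+[0,r)^3$ of dyadic side $r$, put
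$$Q^+=z+[-3r,4r]^3,\qquad X(Q,G)=|\mathcal T_r(G)\cap Q|.$$
Let $\mathcal F$ be the free UST of $Q^+$. Define
$$X_r=X(Q,\mathcal U),\qquad X_r^f=X(Q,\mathcal F),\qquad Z_r=\max_\pi|\pi\cap Q|,$$
where $\pi$ ranges over the finite simple paths in $\mathcal U$.

**Proposition 3.** For all dyadic $r\geq 1$ and all $\lambda>0$, each of $X_r$, $Z_r$ and $X_r^f$ is at least $\lambda r^\beta$ with probability at most $Ce^{-c\lambda^\alpha}$.

**Proof.** Take $z=0$ and $r=2^m$.

*Step 1: the variables $r^{-\beta}X_r$ are tight.* Fix a large $k_0$. We may assume $m>k_0$. For $k_0\le k\le m$, let
$$V_k=(2^{-k}r\mathbb Z^3)\cap\Lambda((3+1/k)r),\qquad U_k=\bigcup_{y\in V_k}\gamma_y.$$
Apply (F4) at every point of $V_k$, with $s=2^{-k}r$ and $R=2^{-k/2}r$. Except with probability $C2^{3k}2^{-4k}$, all these rays have the hittability property.

Suppose they do, and start a walk at $y\in V_{k+1}$. While it is in $\Lambda(y,2^{-k/4}r)$, it is within distance $s$ of $V_k$, provided $k_0$ is large. From each such position, it hits $U_k$ before moving more than $3R$ with probability at least $1/2$. So it leaves $\Lambda(y,2^{-k/4}r)$ before hitting $U_k$ with probability at most $C\exp(-c2^{k/4})$.

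Thus, outside an event of probability at most
$$C\sum_{k\ge k_0}\big(2^{-k}+2^{3k}e^{-c2^{k/4}}\big),\tag{2}$$
the ray $\gamma_y$ joins $U_k$ without leaving $\Lambda(y,2^{-k/4}r)$, for all $k_0\le k<m$ and $y\in V_{k+1}$.

In that case, the ray from any $a\in\Lambda(2r)\subset V_m$ reaches $U_{m-1},U_{m-2},\dots,U_{k_0}$ in turn. While doing so it moves at most $2r\sum_{k\ge k_0}2^{-k/4}<r$. By (1), $\mathcal T_r(\mathcal U)\cap Q\subset U_{k_0}$.

By (F3), $E|U_{k_0}\cap Q|\le C2^{3k_0}r^\beta$. Since (2) tends to zero as $k_0\to\infty$, tightness follows.

*Step 2: tightness implies the tail bound.* Let $Y_r$ denote either $r^{-\beta}X_r$ throughout or $r^{-\beta}X_r^f$ throughout, and assume this family is tight. Note that $Y_r\le r^{3-\beta}$.

For dyadic $1\le L\le r$, split $Q$ into $L^3$ cubes $Q_i$ of side $r/L$. Then $X(Q,G)\le\sum_iX(Q_i,G)$. Divide the $Q_i$ into $K=512$ classes so that the boxes $Q_i^+$ within a class are disjoint. Hölder's inequality between classes and negative association within each class give
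$$Ee^{tY_r}\le\big(Ee^{KtL^{-\beta}Y_{r/L}}\big)^{L^3}\qquad(t\ge0).\tag{3}$$
In the free case we also used that $\mathcal F$, restricted to $Q_i^+$, is dominated by the free UST of $Q_i^+$.

Fix a dyadic $L_0$ with $L_0^\beta\ge2K$. By tightness, choose $A\ge L_0^3$ such that $P(Y_r>A)\le e^{-L_0^3}$ for all $r$. Put $t_0=1/(2A)$. We claim that
$$Ee^{t_0Y_r}\le e\quad\text{for all }r.\tag{4}$$
This is clear for $r<L_0$. If it holds for $r/L_0$, then (3) gives $Ee^{2t_0Y_r}\le e^{L_0^3}$. By Cauchy–Schwarz,
$$Ee^{t_0Y_r}\le e^{1/2}+P(Y_r>A)^{1/2}e^{L_0^3/2}\le e^{1/2}+1<e.$$
This proves (4) by induction.

Now (3) and (4), with $t=t_0L^\beta/K$, give
$$P(Y_r\ge\lambda)\le\exp(L^3-t_0L^\beta\lambda/K)\qquad(L\le r).$$
For $\lambda\ge2K/t_0$, take the largest dyadic $L$ with $L^{3-\beta}\le t_0\lambda/(2K)$. If $L\le r$, the bound is at most $e^{-L^3}\le e^{-c\lambda^\alpha}$. If $L>r$, then $\lambda>r^{3-\beta}$ and the probability is zero. Smaller $\lambda$ are covered by the constant $C$. With Step 1, this proves the proposition for $X_r$.

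*Step 3: the bound for $Z_r$.* Let $\pi$ be a simple path in $\mathcal U$, and let $d(v)$ be the distance from $v\in\pi$ to the nearer endpoint. If $d(v)\ge s$, then $v\in\mathcal T_s(\mathcal U)$. For dyadic $s<r$, the vertices of $\pi\cap Q$ with $s\le d(v)<2s$ lie in at most 250 of the dyadic subcubes of side $s$. Hence
$$Z_r\le2+250\sum_{i=0}^m\ \max_{Q'\text{ of side }2^{-i}r}X(Q',\mathcal U).$$
For $\lambda\ge1$, except with probability
$$C\sum_{i\geq0}8^i\exp(-c\lambda^\alpha2^{i\alpha/2})\le Ce^{-c'\lambda^\alpha},$$
the $i$th maximum is at most $\lambda2^{i/2}(2^{-i}r)^\beta$ for every $i$. In that case $Z_r\le C\lambda r^\beta$.

*Step 4: the variables $r^{-\beta}X_r^f$ are tight.* Couple the trees so that $\mathcal F$ contains every edge of $\mathcal U$ in $Q^+$. Call an edge of $\mathcal F\setminus\mathcal U$ in $[-r,2r]^3$ *extra*, and let $J$ be the number of extra edges. We first show that $EJ\le C$.

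Let $\mathcal E$ be the Dirichlet energy on $Q^+$, and let $e$ be an edge in $[-r,2r]^3$. By Kirchhoff's formula,
$$P(e\in\mathcal F)=\sup_f|\nabla f(e)|^2/\mathcal E(f).$$
The corresponding wired probability $p_e$ is the same supremum over functions vanishing on the boundary of $Q^+$.

Write $f=f_0+f_1$, where $f_0$ vanishes on the boundary and $f_1$ is harmonic in the interior. Then $\mathcal E(f)=\mathcal E(f_0)+\mathcal E(f_1)$. Discrete partial derivatives of $f_1$ are harmonic, so the mean value inequality gives $|\nabla f_1(e)|^2\le Cr^{-3}\mathcal E(f_1)$. By Cauchy–Schwarz,
$$P(e\in\mathcal F)\le p_e+Cr^{-3}\le P(e\in\mathcal U)+Cr^{-3}.$$
Summing over $e$ gives $EJ\le C$.

Now let $v\in\mathcal T_r(\mathcal F)\cap Q$. One of its two paths does not begin with the edge to its $\mathcal U$-parent. Follow this path until it reaches distance $r$ or is about to use an extra edge. Up to that point it descends in $\mathcal U$. So either $v\in\mathcal T_r(\mathcal U)$, or $v$ lies on the ray from an endpoint of an extra edge. Therefore
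$$X_r^f\le X_r+2JZ_r.$$
This gives tightness, and Step 2 completes the proof. ∎

Coupling $\gamma^n$ to be a path in $\mathcal U$, the bound on $Z_r$ proves **the upper bound in Theorem 2**. It also gives, for every cube $Q$ of dyadic side $r$,
$$P(|\gamma^n\cap Q|\ge\lambda r^\beta)\le Ce^{-c\lambda^\alpha}.\tag{5}$$
The bound on $X_r^f$ gives a conditional version.

**Corollary 4.** If $Q^+\subset D_n\setminus\{0\}$ and $\lambda>0$, then
$$P(|\gamma^n\cap Q|\ge\lambda r^\beta)\le Ce^{-c\lambda^\alpha}\,P(\gamma^n\cap Q^+\ne\emptyset).$$

**Proof.** Realize $\gamma^n$ in the wired UST $G$ of $D_n$, and condition on all edges not contained in $Q^+$. This determines whether $\gamma^n$ uses an edge of $Q^+$: it does so exactly when the revealed edges fail to join $0$ to the boundary.

If it uses none, it misses $Q$. Otherwise $|\gamma^n\cap Q|\le X(Q,G)$, and by (F6) the conditional law of $X(Q,G)$ is dominated by that of $X_r^f$. ∎

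## 4. The lower bound on Hausdorff measure

Letting $n\to\infty$ in (5) gives $P(\mu(B(x,r))>r)\le C\exp(-cr^{-(\beta-1)\alpha})$ for all $x$ and small dyadic $r$. A union bound over $O(r^{-3})$ balls shows that $\mu$ has no atoms. By (F2), **$\eta$ is injective and $\mu$ is carried by $\mathbb D\setminus\{0\}$**.

Fix a compact $F\subset\mathbb D\setminus\{0\}$. For $x\in F$ and small dyadic $r$, cover the lattice points of $B(nx,nr)$ by at most 27 cubes of side $nr$. Apply Corollary 4, let $n\to\infty$, and use (F3). This gives
$$P(\mu(B(x,r))>\lambda r^\beta)\le C_Fr^{3-\beta}e^{-c\lambda^\alpha},$$
where $c$ does not depend on $F$.

Cover $F$ by $O(r^{-3})$ balls $B(x_i,r)$ with $x_i\in F$, and put $m_i=\mu(B(x_i,2r))$. Integrating the last bound,
$$E\,\mu\{y\in F:\mu(B(y,r))>\lambda r^\beta\}\le\sum_iE[m_i;\,m_i>\lambda r^\beta]\le C_Fe^{-c'\lambda^\alpha}.$$
Take $r=2^{-k}$ and $\lambda=(2\log k/c')^{1/\alpha}$. The right side is summable in $k$, and $1/\alpha=1-\beta/3$. By Borel–Cantelli and exhaustion in $F$, almost surely
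$$\limsup_{r\to0}\frac{\mu(\overline B(y,r))}{\varphi(r)}\le C\quad\text{for }\mu\text{-a.e. }y.\tag{6}$$
The mass distribution principle now gives, almost surely,
$$\mathcal H^\varphi(\mathcal K\cap A)\ge c\,\mu(A)\quad\text{for all Borel sets }A.\tag{7}$$

## 5. A tube that fills a cube

Fix a small constant $c_1>0$. A *$q$-block* is a path $w[0,t]$ from $0$, stopped on leaving $D_{8q}$, with three properties:

1. Its endpoint lies in $\{v^1\ge6q\}$.
2. It has a cut time $k$ with $w[0,k]\subset\{v^1\le q\}$ and $w[k,t]\subset\{v^1>0\}$. We take the first such $k$.
3. The *core*, defined as $\mathrm{LE}(w[k,t])$ stopped on hitting $\{v^1=2q\}$, has at least $c_1q^\beta$ steps. The whole path $\mathrm{LE}(w)$ has at most $q^\beta/c_1$ steps.

The probability of a family of blocks means the probability that the stopped walk belongs to it.

**Lemma 5.** For suitable $c_1,p_0>0$ and all large dyadic $q$, the family of all $q$-blocks has probability at least $p_0$.

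**Proof.** Start with the event in (F5). With conditional probability bounded below, the walk then stays in $\{v^1>q\}$ until it leaves $D_{8q}$, and leaves through $\{v^1\ge6q\}$. This gives properties 1 and 2 with probability bounded below.

The core is a subpath of $\gamma^{8q}$ of diameter at least $q$. By (F1) and uniform continuity of $\eta$, the probability that property 3 fails is as small as we wish when $c_1$ is small and $q$ is large. ∎

**Lemma 6.** Let $q$ be large and dyadic, and let $\mathcal B$ be a family of $q$-blocks of probability at least $p>0$. Let $L\ge1$ be an integer and put $\rho=100Lq$. There are a stopping time $\tau$ and an event determined by $S[0,\tau]$, of probability at least $e^{-C_pL^3}$, on which the following hold.

(a) $S[0,\tau]\subset\Lambda(4\rho)$ and $S(\tau)\in\{v^1\ge5\rho/2\}$.

(b) Let $\omega^-$ be any path that ends at $0$ and avoids $\Lambda(4\rho)\cap\{v^1>0\}$. Let $\omega^+$ be any path that starts at $S(\tau)$ and avoids $\omega^-\cup\Lambda(2\rho)$. Then $\mathrm{LE}(\omega^-\oplus S[0,\tau]\oplus\omega^+)$ has $L^3$ subpaths in $\Lambda(2\rho)$, at mutual distances at least $q$, each an isometric copy of the core of a block in $\mathcal B$.

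**Proof.** Choose a self-avoiding nearest-neighbour path $u_0,\dots,u_{L^3+2L}$ in $100q\mathbb Z^3$ as follows. It starts at $u_0=0$. It then visits all of
$$100q\big(\{1,\dots,L\}\times\{0,\dots,L-1\}^2\big),$$
layer by layer in the first coordinate. Finally, it takes $2L$ steps in direction $e_1$. Let $R_i$ be the $12q$-neighbourhood of the segment $[u_{i-1},u_i]$.

The walk performs one *leg* for each segment. To describe leg $i$, use local coordinates in which $u_{i-1}=0$ and $u_i=100qe_1$. Starting in $\Lambda(u_{i-1},q)$, the walk must:

- reach $\{v^1=50q\}$ while staying within $2q$ of the segment;
- then follow a translate of a block in $\mathcal B$;
- then reach $\Lambda(u_i,q)$ while staying in $R_i\cap\{v^1>52q\}$.

By the invariance principle and the strong Markov property, each leg has conditional probability at least $cp$. So all legs succeed with probability at least $(cp)^{3L^3}$. Let $\tau$ be the time the last leg ends, with $\tau=\infty$ if a leg fails. Leg $i$ lies in $R_i$, which gives (a).

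For (b), fix $i\le L^3$ and use its local coordinates. We have
$$R_{i-1}\subset\{v^1\le12q\},\qquad R_{i+1}\subset\{v^1\ge88q\},$$
and $R_j\cap R_{j'}=\emptyset$ whenever $|j-j'|\ge2$. The path $\omega^-$ misses $R_i\cap\{v^1>50q\}$ and every $R_j$ with $j\geq2$. The path $\omega^+$ misses $R_1,\dots,R_{L^3}$, because these lie in $\Lambda(2\rho)$.

After its cut time, block $i$ lies in $R_i\cap\{v^1>50q\}$, so it misses everything that precedes the block. Its cut time is therefore a cut time of the whole concatenated path up to the end of the block.

At the end of the block, the loop erasure thus has an initial segment that ends with the core. This segment lies in
$$\omega^-\cup\bigcup_{j<i}R_j\cup(R_i\cap\{v^1\le52q\}).$$
The rest of the concatenated path lies in
$$(R_i\cap\{v^1>52q\})\cup\bigcup_{j>i}R_j\cup\omega^+.$$
These two sets are disjoint, so the core is never erased. Finally, each core lies within $10q$ of the midpoint of its segment, and distinct midpoints are at least $50q$ apart. ∎

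**Proof of the lower bound in Theorem 2.** Take $L=\lceil C'\lambda^{1/(3-\beta)}\rceil$, and take dyadic $q$ with $n/20<100Lq\le n/10$. If $\lambda\le cn^{3-\beta}$ with $c$ small, then $q$ is large enough for Lemmas 5 and 6.

Apply Lemma 6 to the family of all blocks, with $\omega^-$ trivial. With conditional probability at least $c$, the walk after $\tau$ leaves $D_n$ without leaving $\{v^1>2\rho\}$. In that case $|\gamma^n|\ge c_1L^3q^\beta\ge\lambda n^\beta$, provided $C'$ is large. The total probability is at least $ce^{-CL^3}\ge e^{-C''\lambda^\alpha}$. ∎

## 6. Iteration around a point of the curve

By Harnack's inequality, there is $C_H\ge1$ such that the hitting distribution of $\{\|v\|=r\}$ from any point of $\Lambda(r/2)$ is at most $C_H$ times that from $0$. Fix a dyadic $b\ge16$ such that a walk started at distance $br$ from $0$ hits $\Lambda(2r)$ with probability at most $1/(4C_H)$.

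Let $p,\vartheta\in(0,1]$. Suppose that for each large dyadic $q$ we are given a family $\mathcal B_q$ of $q$-blocks of probability at least $p$. Constants in this section may depend on $p$ and $\vartheta$. For an integer $N$ and dyadic $n$, put
$$\varepsilon=b^{-2N},\qquad r_j=b^j\varepsilon n,\qquad L=\Big\lfloor\Big(\frac{\log N}{4C_p}\Big)^{1/3}\Big\rfloor.$$
A constant $\delta=\delta(\vartheta)\in(0,1/4)$ is chosen in the proof below. Define dyadic $q_j$ by
$$\delta r_j/20<\rho_j:=100Lq_j\le\delta r_j/10.$$
The ratio $q_j/n$ does not depend on $n$. Since $L^{3-\beta}\asymp(\log N)^{1-\beta/3}$, for large $N$ we have
$$L^3(q_j/n)^\beta\ge c\,\varphi(4b^j\varepsilon)\qquad(1\le j\le N).\tag{8}$$

For $x\in\mathbb Z^3$ and $I\subset\{1,\dots,N\}$, define two events.

- $\mathrm{Hit}(x)$: the path $\gamma^n$ meets $\Lambda(x,r_0/2)$.
- $\mathrm{Succ}(x,I)$: for some $j\in I$, the path $\gamma^n$ has $L^3$ subpaths in $\Lambda(x,2r_j)$, at mutual distances at least $q_j$, each an isometric copy of a core from $\mathcal B_{q_j}$.

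**Proposition 7.** Let $N$ be large, and let $n$ be large depending on $N$. If $\Lambda(x,r_{N+2})\subset D_n\setminus\{0\}$ and $|I|\ge\vartheta N$, then
$$P(\mathrm{Hit}(x)\setminus\mathrm{Succ}(x,I))\le e^{-N^{1/5}}P(\mathrm{Hit}(x))+\varepsilon^3.$$

**Proof.** Write $Q=\Lambda(x,r_0/2)$ and $\partial_j=\{v:\|v-x\|=r_j\}$. Let $\nu_j$ be the hitting distribution of $\partial_j$ from $x$. Put $\vartheta_0=\vartheta/10$ and $A=b^{8/\vartheta_0}$. Choose $\kappa>0$ so small that
$$C_H\kappa A\le\tfrac12,\qquad 2(C_H\kappa)^{\vartheta_0}\le b^{-10}.\tag{9}$$

*Step 1: reduction to a walk avoiding a fixed obstacle.* Put $\sigma_0=0$. Let $\sigma_k$ be the first visit to $\partial_0$ that follows the first visit to $Q$ after $\sigma_{k-1}$. By transience, $P(\sigma_{N^2+1}<\infty)\le e^{-cN^2}$.

Let $G_k$ be the event that $\sigma_k<T$, that $\mathrm{LE}(S[0,\sigma_k])$ meets $Q$, and that it stays in $\Lambda(x,r_0)$ after first doing so. On $G_k$, let $\omega$ be its initial segment up to the first visit to $Q$. Put
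$$E_k=G_k\cap\{S[\sigma_k,T]\cap\omega=\emptyset\}.$$

Then $\mathrm{Hit}(x)=\bigcup_kE_k$. Indeed, on $E_k$ the segment $\omega$ is never erased. Conversely, suppose $\gamma^n$ meets $Q$, and let $t$ be the last visit of $S[0,T]$ to the first vertex of $\gamma^n$ in $Q$. The next visit to $\partial_0$ after $t$ is some $\sigma_k$, and $E_k$ holds for this $k$.

Fix $k\le N^2$. On $G_k$, put $z_0=S(\sigma_k)$, and let $h(v)$ be the probability that a walk from $v$ leaves $D_n$ without visiting $\omega$. The function $h$ is subharmonic in $D_n$ and harmonic off $\omega$. Moreover, $P(E_k\mid S[0,\sigma_k])=h(z_0)$ on $G_k$.

*Step 2: the obstacle leaves corridors at most scales.* For $v\in\partial_j$, choose an outward unit normal $\mathbf n(v)$ to a face containing $v$. Fix a curve $\Gamma_j(v)$ of length at most $Cr_j$ made of three parts:

- the segment from $v$ to $v+r_j\mathbf n(v)$;
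- a path on the surface $\{\|\cdot-x\|=2r_j\}$ to the point $x+2r_je_1$;
- the segment from there to $x+2r_{j+1}e_1$.

The *corridor* $\Gamma_j^\delta(v)$ is the set of lattice points within distance $\delta r_j$ of this curve.

A corridor has at most $C\delta^2r_j^3$ points. A walk started in it makes at least $c\delta^2r_j^2\log(1/\delta)$ visits to it in expectation. To see this, sum the Green's function over dyadic shells of radii between $\delta r_j$ and $r_j$. Comparing expected numbers of visits, a walk started at distance $d$ from the corridor hits it with probability at most $Cr_j/(d\log(1/\delta))$.

Corridors with indices $|i-j|\ge2$ are at distance at least $\max(r_i,r_j)/4$. So a walk started in corridor $i$ hits corridor $j$ with probability at most
$$\chi\,\frac{r_j}{\max(r_i,r_j)}=\chi\,b^{(j-i)/2}\,b^{-|j-i|/2},\qquad\chi:=\frac C{\log(1/\delta)}.$$
The same bound holds for a walk started at $0$, with $i=N+2$.

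Fix points $v_j\in\partial_j$ for $1\le j\le N$. If $S$ hits $2m$ of their corridors, it hits $m$ whose indices have equal parity. Sum over the possible ordered lists of these indices and use the strong Markov property. The factors $b^{(j-i)/2}$ telescope to at most 1, and $\sum_{l\in\mathbb Z}b^{-|l|/2}\le2$. Hence
$$P(S\text{ hits at least }2m\text{ of the corridors})\le(2\chi)^m.\tag{10}$$

Let $W_j=\{v\in\partial_j:\Gamma_j^\delta(v)\cap\omega\ne\emptyset\}$. Call $j$ *open* if $\nu_j(W_j)\le\kappa$.

Now sample the $v_j$ from the $\nu_j$, independently of each other and of $S$. If at least $\vartheta_0N$ indices are not open, then with conditional probability at least $\kappa^N$ the walk hits at least $\vartheta_0N$ sampled corridors. By (10),
$$P(G_k,\ \text{at least }\vartheta_0N\text{ indices are not open})\le\kappa^{-N}(2\chi)^{\lfloor\vartheta_0N/2\rfloor}.$$
We fix $\delta$ so small that this is at most $\varepsilon^4$ for all large $N$.

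Also, $P(E_k,\ h(z_0)<\varepsilon^4)\le\varepsilon^4$. At a total cost of $2\varepsilon^4$, we may therefore condition on a path $S[0,\sigma_k]$ in $G_k$ for which $h(z_0)\ge\varepsilon^4$ and fewer than $\vartheta_0N$ indices are not open.

*Step 3: escape estimates.* The numbers $H_j=\max_{\Lambda(x,r_j)}h$ are nondecreasing and lie in $[\varepsilon^4,1]$. So $H_{j+1}>AH_j$ for at most $\vartheta_0N$ indices $j<N$.

Put $\ell=\lfloor\sqrt N\rfloor$. Call $j\in I$ *usable* if $j\le N-\ell$, both $j$ and $j+1$ are open, and $H_{j+1}\le AH_j$. For large $N$, at least $6\vartheta_0N$ indices are usable.

Fix a usable $j$ and a point $z\in\partial_j\setminus W_j$. Put $M_j=\max_{\Lambda(x,2r_j)}h$. Let $g(v)$ be the probability that a walk from $v$ leaves $D_n$ without visiting $\omega\cup\Lambda(x,r_j+2\rho_j)$. We claim that
$$h(z)\ge cM_j,\qquad g(y)\ge cM_j\tag{11}$$
for all $y\in\Lambda(z,4\rho_j)$ with $(y-z)\cdot\mathbf n(z)\ge5\rho_j/2$.

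By subharmonicity,
$$M_j\le C_H\sum_v\nu_{j+1}(v)h(v)\le C_H\kappa AM_j+C_H\max_{\partial_{j+1}\setminus W_{j+1}}h.$$
By (9), some $z'\in\partial_{j+1}\setminus W_{j+1}$ therefore has $h(z')\ge M_j/(2C_H)$. By the strong Markov property and the choice of $b$,
$$g(z')\ge h(z')-\frac{M_j}{4C_H}\ge\frac{M_j}{4C_H}.$$

The curves $\Gamma_j(z)$ and $\Gamma_{j+1}(z')$ meet, and both stay at distance at least $\delta r_j$ from $\omega$. A Harnack chain along them gives $h(z)\ge ch(z')$.

For $g$, join $y$ to $z+4\rho_j\mathbf n(z)$ by a segment, and then follow the same curves to $z'$. This route has length at most $Cr_j$. It stays at distance at least $\delta r_j/40$ from $\omega$, from $\Lambda(x,r_j+2\rho_j)$ and from $D_n^c$. A Harnack chain gives $g(y)\ge cg(z')$. This proves (11).

*Step 4: repeated trials.* Let $\mathbf Q$ be the law of $S[\sigma_k,T]$ when we also condition on $E_k$. It is the law of a walk from $z_0$ conditioned to avoid $\omega$, which is a Markov chain. Let $\tau_j$ be its hitting time of $\partial_j$. Call a usable $j$ *active* if the position at time $\tau_j$ is outside $W_j$.

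For an unconditioned walk and an open $j$, the probability of first hitting $\partial_j$ in $W_j$, given the path up to $\tau_{j-1}$, is at most $C_H\kappa$. By (9),
$$\mathbf Q(\text{fewer than }5\vartheta_0N\text{ indices are active})\le\frac{2^N(C_H\kappa)^{\vartheta_0N}}{h(z_0)}\le\varepsilon.\tag{12}$$

Suppose $j$ is active, with position $z$ at time $\tau_j$. Let $\mathcal A_j$ be the event that the walk next performs the event of Lemma 6 for $\mathcal B_{q_j}$, based at $z$ and directed along $\mathbf n(z)$, and afterwards avoids $\Lambda(x,r_j+2\rho_j)$.

The box $\Lambda(z,4\rho_j)$ misses $\omega$. By (11) and $h(z)\le M_j$,
$$\mathbf Q(\mathcal A_j\mid\text{path up to }\tau_j)\ge e^{-C_pL^3}\frac{cM_j}{h(z)}\ge cN^{-1/4}.\tag{13}$$

On $\mathcal A_j$, apply Lemma 6(b), taking $\omega^-$ to be $\mathrm{LE}(S[0,\sigma_k])$ followed by the walk up to $\tau_j$. This path lies in $\omega\cup\Lambda(x,r_j)$, so the hypotheses of the lemma hold. Thus $\mathcal A_j$ implies $\mathrm{Succ}(x,I)$.

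The event $\mathcal A_j$ depends on the entire future, so we truncate it. Define $\mathcal A_j'\supset\mathcal A_j$ by requiring the final avoidance only until $\tau_{j+\ell}$. On $\mathcal A_j'\setminus\mathcal A_j$, the walk returns from $\partial_{j+\ell}$ to $\Lambda(x,2r_j)$. By (11),
$$\mathbf Q(\mathcal A_j'\setminus\mathcal A_j\mid\text{path up to }\tau_j)\le Cb^{-\ell}M_j/h(z)\le Cb^{-\ell}.\tag{14}$$

Let $j_1$ be the first active index, and let $j_{i+1}$ be the first active index that is at least $j_i+\ell$. The $\tau_{j_i}$ are stopping times, and $\mathcal A'_{j_i}$ is decided by time $\tau_{j_{i+1}}$. Outside the event in (12), there are at least $5\vartheta_0\sqrt N$ such trials. By (12)–(14),
$$\mathbf Q(\mathrm{Succ}(x,I)^c)\le\varepsilon+(1-cN^{-1/4})^{\lfloor5\vartheta_0\sqrt N\rfloor}+CNb^{-\ell}\le e^{-c'N^{1/4}}.$$

Finally, sum over $k\le N^2$ and use $P(E_k)\le P(\mathrm{Hit}(x))$. The probability in the proposition is at most
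$$e^{-cN^2}+2N^2\varepsilon^4+N^2e^{-c'N^{1/4}}P(\mathrm{Hit}(x)).$$
For large $N$ this gives the stated bound. ∎

## 7. Proof of Theorem 1

We use Proposition 7 twice: first to show that $\mathcal H^\varphi$ on $\mathcal K$ is comparable to $\mu$, and then to show that its density is constant.

### 7.1. Passing to the limit

Work in the coupling of (F1). For each $N$, fix an infinite deterministic set of dyadic $n$, and deterministic sets $I=I(N,n)$ with $|I|\ge\vartheta N$. For $x\in\mathbb R^3$, let $x_n$ be a lattice point nearest to $nx$. Call $x$ *$N$-marked* if $\mathrm{Succ}(x_n,I)$ occurs for infinitely many of these $n$.

Let $F\subset\mathbb D\setminus\{0\}$ be compact, let $x\in F$, and let $N$ be large. If $\mathcal K$ meets $B(x,\varepsilon/4)$, then $\mathrm{Hit}(x_n)$ holds for all large $n$. Fatou's lemma, Proposition 7 and (F3) give
$$P(\mathcal K\cap B(x,\varepsilon/4)\ne\emptyset,\ x\text{ is not }N\text{-marked})\le C_Fe^{-N^{1/5}}\varepsilon^{3-\beta}+\varepsilon^3.$$

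Cover $F$ by $O(\varepsilon^{-3})$ deterministic balls of radius $\varepsilon/4$ centred in $F$. Call a ball *bad* if it meets $\mathcal K$ and its centre is not $N$-marked. Let $\mathsf B_N$ be the number of bad balls. Then
$$E[\mathsf B_N]\,\varphi(\varepsilon)\le C_F\big(e^{-N^{1/5}}\log N+\varphi(\varepsilon)\big).$$
This is summable in $N$. Hence, almost surely,
$$\sum_N\mathsf B_N\,\varphi(b^{-2N})<\infty.\tag{15}$$

### 7.2. The upper bound

Take all blocks, $p=p_0$, $\vartheta=1$ and $I=\{1,\dots,N\}$. By (8) and weak convergence, every $N$-marked point $x$ has a radius $r\in[\varepsilon,4\sqrt\varepsilon]$ with
$$\mu(\overline B(x,r))\ge c\,\varphi(r),$$
where $c$ is universal.

Choose such a ball at each marked centre of the cover. By the Vitali covering lemma, there is a disjoint subfamily whose threefold enlargements cover all these balls. The sum of $\varphi(\mathrm{diam})$ over the enlargements is at most
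$$C\mu\{y:\operatorname{dist}(y,F)\le4\sqrt\varepsilon\}.$$
Together with the bad balls, they cover $\mathcal K\cap F$. Letting $N\to\infty$ and using (15) gives $\mathcal H^\varphi(\mathcal K\cap F)\le C\mu(F)$, with $C$ independent of $F$.

Apply this to all finite unions of closed dyadic cubes in $\mathbb D\setminus\{0\}$. Only two points of $\mathcal K$ lie outside $\mathbb D\setminus\{0\}$, so the inequality extends to all open sets. By outer regularity of $\mu$, it extends to all Borel sets. Together with (7), this shows that almost surely
$$\mathcal H^\varphi|_{\mathcal K}=f\mu\quad\text{for a Borel function }f\text{ with }c\le f\le C.\tag{16}$$

### 7.3. The density is a deterministic constant

We build the tubes from blocks that all have nearly the same ratio of Hausdorff measure to duration in the limit. At a typical point, such a tube carries a positive fraction of the local mass, so it determines $f$.

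Fix $\theta>0$. For a curve $\xi$ of positive duration, put $\mathcal R(\xi)=\mathcal H^\varphi(\xi[0,t_\xi])/t_\xi$. This is a Borel function on the Polish space of such curves. Since $\varphi(sr)/\varphi(r)\to s^\beta$ as $r\to0$, it is unchanged when space is scaled by $s$ and time by $s^\beta$. It is also invariant under isometries.

*Choice of blocks.* Fix an integer $M\ge2/c_1^2$. Cut each curve into $M$ *pieces* of equal duration. By property 3 of a block $w$, its core contains a whole piece of $\mathrm{LE}(w)$. Each piece has duration at least $c_1q^\beta/M$.

By (16), $\mathcal R$ is a.s. finite on the pieces of $\eta$. By inner regularity, there are compact sets of curves $\mathcal G_1,\dots,\mathcal G_m$ and numbers $a_1,\dots,a_m$ such that:

- $|\mathcal R-a_l|\le\theta$ on $\mathcal G_l$;
- with probability greater than $1-p_0/2$, every piece of $\eta$ lies in $\bigcup_l\mathcal G_l$.

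By (F1), there are numbers $\zeta_q\to0$ such that, for large dyadic $q$, every piece of $\eta_{8q}$ is within $\zeta_q$ of this union with probability at least $1-p_0/2$.

Consequently, for each large dyadic $q$ there are an index $l(q)$ and a family $\mathcal B_q$ of blocks, of probability at least $p_0/(2m)$, with the following property. The core of each block in $\mathcal B_q$ contains a piece which, rescaled as in $\eta_{8q}$, is within $\zeta_q$ of $\mathcal G_{l(q)}$.

Use these families in Section 6, with $p=p_0/(2m)$ and $\vartheta=1/m$. For each $N$ and large $n$, the index $l(q_j)$ is constant on some set $I(N,n)$ of at least $N/m$ values of $j$. For each $N$, restrict to an infinite set of $n$ on which this common index is the same. Then restrict to an infinite set of $N$ on which it takes a single value $l$. All these choices are deterministic. Put $a(\theta)=a_l$.

*Marked points.* We claim that for every $N$-marked $x$ there are $r\in[\varepsilon,4\sqrt\varepsilon]$ and a compact set $E\subset\mathcal K\cap\overline B(x,r)$ such that
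$$\mu(E)\ge c_\theta\varphi(r),\qquad\Big|\frac{\mathcal H^\varphi(E)}{\mu(E)}-a(\theta)\Big|\le\theta.\tag{17}$$

Indeed, success occurs with the same $j$ for infinitely many $n$, and the scale factor $8q_j/n$ is fixed. Take the selected piece in each of the $L^3$ cores. Since $\mathcal G_l$ is compact, we may pass to a subsequence along which the rescaled pieces, their placing isometries and their time intervals all converge.

The limits are $L^3$ disjoint arcs of $\eta$ in $\overline B(x,4b^j\varepsilon)$. Each is a rescaled isometric copy of a curve in $\mathcal G_l$. Since $\eta$ is injective, the $\mu$-mass of each arc equals its duration, which is at least $c_1(q_j/n)^\beta/M$. By (8), their union satisfies (17) with $r=4b^j\varepsilon$.

*Differentiation.* Fix a compact $F\subset\mathbb D\setminus\{0\}$. By (15), the points that lie in a bad ball for infinitely many of our $N$ form an $\mathcal H^\varphi$-null set. By (7), this set is also $\mu$-null.

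Hence, for $\mu$-a.e. $y\in F$, there are radii $r\to0$ and sets $E\subset\mathcal K\cap\overline B(y,2r)$ satisfying (17). By (6), the ratio $\mu(\overline B(y,2r))/\mu(E)$ stays bounded along this sequence. The Lebesgue–Besicovitch differentiation theorem gives, for $\mu$-a.e. such $y$,
$$\Big|\frac{\mathcal H^\varphi(E)}{\mu(E)}-f(y)\Big|\le\frac1{\mu(E)}\int_{\overline B(y,2r)}|f-f(y)|\,d\mu\longrightarrow0.$$
Exhausting in $F$, we conclude that almost surely $|f-a(\theta)|\le\theta$ holds $\mu$-almost everywhere.

Take $\theta=1/k$. Since $\mu\ne0$, the deterministic numbers $a(1/k)$ form a Cauchy sequence. Its limit $c_*$ lies in $(0,\infty)$ by (16), and $f=c_*$ holds $\mu$-almost everywhere. Thus $\mathcal H^\varphi|_{\mathcal K}=c_*\mu$. Since $\eta$ is injective, $\mu(\eta[0,t])=t$ for all $t$. This proves Theorem 1. ∎

## References

- [ACHS] O. Angel, D. Croydon, S. Hernández-Torres, D. Shiraishi, *Scaling limits of the three-dimensional uniform spanning tree and associated random walk*, Ann. Probab. (2021).
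- [BCK] M. Barlow, D. Croydon, T. Kumagai, *Quenched and averaged tails of the heat kernel of the two-dimensional uniform spanning tree*, Probab. Theory Related Fields (2021).
- [BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, *Uniform spanning forests*, Ann. Probab. (2001).
- [BM] M. Barlow, R. Masson, *Exponential tail bounds for loop-erased random walk in two dimensions*, Ann. Probab. (2010).
- [CT] Z. Ciesielski, S. J. Taylor, *First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path*, Trans. Amer. Math. Soc. (1962).
- [FM] T. Feder, M. Mihail, *Balanced matroids*, STOC (1992).
- [HLS] S. Hernández-Torres, X. Li, D. Shiraishi, *Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk*, arXiv (2024).
- [K] G. Kozma, *The scaling limit of loop-erased random walk in three dimensions*, Acta Math. (2007).
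- [La] G. Lawler, *Cut times for simple random walk*, Electron. J. Probab. (1996).
- [LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction* (2010).
- [LP] R. Lyons, Y. Peres, *Probability on Trees and Networks* (2016), Chapters 4 and 10.
- [LS] X. Li, D. Shiraishi, *The Hölder continuity of the scaling limit of three-dimensional loop-erased random walk*, Electron. J. Probab. (2022), arXiv:2111.04977.
- [LS1] X. Li, D. Shiraishi, *One-point function estimates for loop-erased random walk in three dimensions*, Electron. J. Probab. (2019).
- [LS2] X. Li, D. Shiraishi, *Convergence of three-dimensional loop-erased random walk in the natural parametrization*, arXiv:1811.11685.
- [M] R. Masson, *The growth exponent for planar loop-erased random walk*, Electron. J. Probab. (2009).
- [R] M. Rezaei, *Hausdorff measure of SLE curves*, Stochastic Process. Appl. (2018).
- [S1] D. Shiraishi, *Growth exponent for loop-erased random walk in three dimensions*, Ann. Probab. (2018).
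- [S2] D. Shiraishi, *Hausdorff dimension of the scaling limit of loop-erased random walk in three dimensions*, Ann. Probab. (2019).
- [Sc] O. Schramm, *Scaling limits of loop-erased random walks and uniform spanning trees*, Israel J. Math. (2000).
- [SS] A. Sapozhnikov, D. Shiraishi, *On Brownian motion, simple paths, and loops*, Probab. Theory Related Fields (2018).
- [SW] D. Shiraishi, S. Watanabe, *Volume and heat kernel fluctuations for the three-dimensional uniform spanning tree*, arXiv (2022).
- [T] S. J. Taylor, *The exact Hausdorff measure of the sample path for planar Brownian motion*, Proc. Cambridge Philos. Soc. (1964).
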